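\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\work}{\mathrm{work}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emax}{e_{\max}}
\newcommand{\cC}{\mathcal C}

\title{An Optimal $3/2$-Approximation for Peak Demand Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Nonpreemptive Peak Demand Minimization (NPDM), also called Demand Strip Packing, jobs with given processing times and energy demands must be scheduled before a common deadline so that the largest total demand at any time is as small as possible. No ratio below $3/2$ is achievable in polynomial time unless $\mathrm P=\mathrm{NP}$. Deppert et al.\ and G\'alvez et al.\ obtained the ratio $5/3+\eps$, and Eberle et al.\ improved it to $3/2+\eps$.

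We give a deterministic polynomial-time algorithm with ratio exactly $3/2$, which is the best possible ratio unless $\mathrm P=\mathrm{NP}$. We show that every instance has a structured schedule of peak at most $(3/2)\OPT$ whose load is bounded away from this value on one half of the time horizon. Such a schedule can be recovered with no rounding error on the other half.
\end{abstract}

\section{Introduction}

The capacity of a power grid has to match its peak load. Many appliances, such as chargers and heaters, may run at any time within a given period, and a smart grid can use this freedom to lower the peak.

The basic model for this task is \emph{Nonpreemptive Peak Demand Minimization} (NPDM). The input is a deadline $D\in\mathbb N$ and $n$ jobs. Job $j$ has a processing time $p(j)\in\{1,\dots,D\}$ and an energy demand $e(j)\in\mathbb N$. A schedule $\sigma$ gives each job an integer start time $\sigma(j)\in[0,D-p(j)]$, and the job runs during $[\sigma(j),\sigma(j)+p(j))$. The \emph{load} at a time is the total demand of the jobs running then. We want to minimize the \emph{peak}, that is, the maximum load, and we write $\OPT$ for its optimal value. Geometrically, this is strip packing in which a rectangle may be cut into vertical slices that are moved up and down independently.

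By a reduction from \textsc{Partition}, it is NP-hard to approximate NPDM within any factor smaller than $3/2$~\cite{Yaw}. Tang et al.~\cite{Tang} gave a $7$-approximation, and Ranjan et al.~\cite{Ranjan} reached $2.7$. Deppert, Jansen, Khan, Rau and Tutas~\cite{DJKRT} and, independently, G\'alvez, Grandoni, Jabal Ameli and Khodamoradi~\cite{GGJK} obtained $5/3+\eps$. The best ratio known so far is $3/2+\eps$, for every fixed $\eps>0$, due to Eberle, Hommelsheim, Rau and Walzer~\cite{EHRW}. The ratio $3/2$ itself was known in special cases, such as when all jobs are squares~\cite{GGJK}.

\subsection{Our Contributions}

We show that the hardness threshold is attained.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time $3/2$-approximation algorithm for NPDM.
\end{theorem}

The degree of the polynomial is a very large absolute constant, which we do not try to optimize.

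Two partition problems stand in the way of an exact ratio. The first concerns long jobs of tiny demand. Distributing them over their possible positions causes a small error in the load, which a schedule of peak $(3/2)\OPT$ cannot absorb. We observe that this error can be confined to the left half of the time horizon: on the right half, starting a job at time $0$ is at least as good as any other choice. So we need slack on one half only.

The second concerns short jobs of large demand. Distributing them over their possible intervals wastes a little time in each, and there may be no time to spare. In our main construction we cut out one interval occupied by such jobs and use its jobs as \emph{fillers}: every other interval is stretched until it is filled exactly. The jobs that crossed the cut go on top of the schedule. Together with a filler they have demand at most about $\OPT$, so a filler fits wherever a job of demand well above $\OPT/2$ used to run. Demands close to $\OPT/2$ need separate treatment, which determines the half that has no slack.

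Several ingredients come from earlier work. Repacking an optimal schedule to make room for leftover jobs is the approach of~\cite{DJKRT}. Our \emph{reserve} is a variant of their extra container and of the forgiving packings of~\cite{EHRW}. Gathering the jobs of largest demand at one end, and inserting short jobs by an area argument, appear in~\cite{GGJK,EHRW}. We also use linear grouping~\cite{FL,KR}, rounding of basic solutions as in~\cite{LST}, and a choice of thresholds in the spirit of~\cite{JP}. Lemma~\ref{lem:trim} is similar to a selection procedure in~\cite{KKRSV}. The only external packing result that we need is Steinberg's theorem.

\subsection{Related Work}

In pseudo-polynomial time, NPDM has a $(5/4+\eps)$-approximation, and no ratio below $5/4$ is possible unless $\mathrm P=\mathrm{NP}$~\cite{JRT}. The online problem is studied in~\cite{BEMRV}. For the bin packing variant, Kar et al.~\cite{KKRSV} recently gave a tight $2$-approximation. For classical strip packing, the best known ratio remains $5/3+\eps$~\cite{HJPS}.

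\section{Preliminaries}

\paragraph{Notation.}
For a set $X$ of jobs, let $p(X)$, $e(X)$ and $\work(X)$ be the sums of $p(j)$, $e(j)$ and $p(j)e(j)$ over $X$, and let $\emax(X)$ be the largest demand in $X$. Given a guess $T\ge\OPT$, we scale the instance so that $D=T=1$, and we allow real start times. Throughout, $\sigma^*$ is a schedule of peak at most $1$. In particular, the total work is at most $1$. We ignore the load at finitely many points in time.

A job \emph{meets} an interval or another job if they overlap for a positive length of time. It \emph{covers} an interval if it runs throughout it. The \emph{left half} is $[0,1/2)$ and the \emph{right half} is $[1/2,1)$. Within a half, \emph{inward} means towards $1/2$ and \emph{outward} means away from it. To \emph{mirror} a schedule is to reverse time. We fix
\[
\eta=1/100,\qquad \nu=\eta/100,\qquad \gamma=10^{-6}.
\]
A job is \emph{low} if $e(j)\le 1/2-\eta$, and \emph{high} otherwise. A high job is \emph{tall} if $e(j)>1/2$, and \emph{medium} otherwise. In $\sigma^*$, at most two high jobs and at most one tall job run at any time. A job is \emph{wide} if $p(j)>1/2$, and \emph{narrow} otherwise.

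\paragraph{Steinberg's Algorithm.}
We use the following special case of Steinberg's theorem.

\begin{theorem}[\cite{Steinberg}]\label{thm:steinberg}
Rectangles of height at most $a$, width at most $b/2$ and total area at most $ab/2$ can be packed into a rectangle of height $a$ and width $b$.
\end{theorem}

\paragraph{Moving jobs.}
We need four simple observations.
\begin{itemize}
\item[(O1)] A wide job that runs at time $x$ runs at all times between $x$ and $1/2$. A job with $p(j)>x\ge1/2$ runs at time $x$ in every schedule.
\item[(O2)] \emph{Folding.} Narrow jobs that have a schedule of peak $h$ have a schedule of peak at most $3h$ inside the left half. Keep the jobs that lie in the left half, shift those in the right half by $-1/2$, and start the others at $0$.
\item[(O3)] \emph{Stretching.} Stretch some disjoint intervals linearly, and start each job at the image of its old start time. Each job then stays within the image of its old running interval. So the new load at the image of $x$ is at most the old load at $x$.
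\item[(O4)] \emph{Pulling.} Let $B$ be a finite union of intervals, of total length $|B|$. The map $\varphi_B(x)=x+|B\cap[x,1]|$ sends $[0,1]\setminus B$ onto $[|B|,1]$, preserves order and length, and satisfies $x\le\varphi_B(x)\le x+|B|$. Moving the jobs that do not meet $B$ along $\varphi_B$ leaves $[0,|B|]$ free.
\end{itemize}

\paragraph{Thresholds and cells.}
Let $\delta_k$ be the smallest $t\ge0$ such that the jobs with $p(j)>t$ have total demand at most $k$.

\begin{lemma}\label{lem:harm}
We have $\sum_{k\ge1}\delta_k\le1$. Moreover, for all $\alpha,\eps,k_0>0$ there is a $k_1$ such that every nonnegative sequence $(a_k)$ with sum at most $\alpha$ has an index $k\in[k_0,k_1]$ with $ka_k\le\eps$.
\end{lemma}
\begin{proof}
Let $H(t)$ be the total demand of the jobs with $p(j)>t$. At most $H(t)$ indices $k$ satisfy $t<\delta_k$. Hence $\sum_k\delta_k\le\int_0^1H(t)\,dt$, and this integral is the total work. The second claim holds because the harmonic series diverges.
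\end{proof}

\begin{lemma}\label{lem:cells}
Consider scheduled jobs of total demand $H$, and let $\mu>0$. We can split $[0,1)$, at $1/2$ and at endpoints of jobs, into at most $2H/\mu+2$ intervals, called \emph{cells}, such that the jobs with an endpoint in the interior of any one cell have total demand at most $\mu$.
\end{lemma}
\begin{proof}
Sweep over the endpoints and add up the demands of their jobs. Cut whenever the sum since the last cut exceeds $\mu$. Also cut at $1/2$.
\end{proof}

\begin{lemma}\label{lem:trim}
In the setting of Lemma~\ref{lem:cells}, let $F$ be a set of jobs of demand at most $\mu$ each. There is a set $F'\subseteq F$ of peak at most $4\mu$ such that, for every cell, the total demand of the jobs of $F\setminus F'$ meeting it is at most that of the jobs of $F$ covering it.
\end{lemma}
\begin{proof}
Choose $F'$ inclusion-minimal such that, for every cell, $F'$ contains either all jobs of $F$ that meet the cell or such jobs of total demand at least $\mu$. This gives the claim about cells, since the jobs that meet a cell without covering it have total demand at most $\mu$.

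By minimality, each $j\in F'$ meets a \emph{witness} cell that is met by jobs of $F'$ of total demand less than $\mu+e(j)\le2\mu$. Consider the jobs of $F'$ running at a time $x$. Those whose witness is not to the right of $x$ all meet the rightmost of their witnesses. So they have total demand at most $2\mu$. The same holds for the others by symmetry.
\end{proof}

\paragraph{Containers and skeletons.}
Fix one order of the jobs by processing time and one by demand. A \emph{range} is the intersection of an interval of the first order with an interval of the second. A set of jobs is \emph{$R$-simple} if it differs from a range in at most $R$ jobs. There are $n^{O(R)}$ such sets.

A \emph{container} is a set $C$ of high jobs that run one after another in order of nonincreasing demand. We schedule it like a single job of processing time $p(C)$ and demand $\emax(C)$. A schedule is \emph{$c$-lopsided} if its load is at most $3/2-c$ on the left half and at most $3/2$ on the right half.

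\begin{definition}
An \emph{$R$-skeleton} consists of an integer $N\le R$, a partition $\cC$ of the high jobs into at most $R$ containers that are $R$-simple, and an $(\eta/4)$-lopsided schedule of $G\cup\cC$, where $G$ is the set of low jobs with $p(j)>1/N$. We require that
\begin{equation}\label{eq:skeleton}
e(G)+|\cC|+1\le\gamma N.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:structure}
There is an absolute constant $R$ such that every instance with a schedule of peak at most $1$ has an $R$-skeleton.
\end{theorem}

\begin{theorem}\label{thm:algorithm}
For fixed $R$, there is a polynomial-time algorithm that finds a schedule of peak at most $3/2$ whenever the instance has a schedule of peak at most $1$ and an $R$-skeleton.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For an integer guess $T$, run the algorithm of Theorem~\ref{thm:algorithm} on the scaled instance and check its output. By Theorem~\ref{thm:structure}, it succeeds whenever $T\ge\OPT$. Binary search between $0$ and the total demand finds a $T$ for which it succeeds and $T-1<\OPT$. We obtain a schedule of peak at most $(3/2)T\le(3/2)\OPT$.

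Finally, return to the original time units and round all start times down. A job now runs at an integer time $t$ exactly if it previously ran just before $t+1$. So the peak does not increase.
\end{proof}

We prove Theorem~\ref{thm:structure} in Sections~\ref{sec:scale} and~\ref{sec:general}. Theorem~\ref{thm:algorithm} and the following tool are proved in Section~\ref{sec:algo}.

\begin{lemma}[Reserve Lemma]\label{lem:reserve}
Let $\rho>0$ and $a>1/2-\eta$, and let $L$ be a range of high jobs of demand at most $a$. Suppose that the other high jobs are partitioned into at most $r_0$ containers that are $r_0$-simple. Suppose further that these containers, the jobs of $L$ and all low jobs have an $(\eta/2)$-lopsided schedule with a \emph{reserve}: a set of times of total length at least $\rho\,p(L)$ on which the load can be raised by $a$ while the schedule stays $(\eta/2)$-lopsided. Then there is an $R$-skeleton, where $R$ depends only on $r_0$ and $\rho$.
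\end{lemma}

\section{Finding a scale}\label{sec:scale}

Let $\gamma_0\le\nu/2$ be a sufficiently small absolute constant such that $1/\gamma_0$ is an integer. By Lemma~\ref{lem:harm}, there is a $k$, bounded by an absolute constant, with $k\delta_k\le\gamma_0$. Set
\[
\delta=\gamma_0/k,\qquad K=(2k+19)/\nu+2 .
\]
A job is \emph{long} if $p(j)>\delta$, and \emph{short} otherwise. The long jobs have total demand at most $k$, so at most $3k$ of them are high. Short high jobs are called \emph{slivers}.

Let $r\ge K$ be an integer that is sufficiently large in terms of $k$. The $r$ slivers with the largest processing times are \emph{large}. The others are \emph{small}, and they form a range $L_0$. In applications of Lemma~\ref{lem:reserve}, every high job that is not otherwise accounted for is a container by itself. There will be at most $r+3k$ such jobs.

If $L_0$ is empty, we apply Lemma~\ref{lem:reserve} to $\sigma^*$ with $L=\emptyset$ and are done. Otherwise, let $p_r$ be the least processing time of a large sliver, and define
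\[
U=p_r+p(L_0)/r,\qquad \omega_Z(X)=\sum_{j\in X}\min\{p(j),Z\}\quad(Z>0).
\]
We call $\omega_U(X)$ the \emph{weight} of $X$. Every small sliver has $p(j)\le U$, and $p(L_0)\le rU$. The slivers have total weight at least $rU$ and total processing time at most $2$. Hence $U\le2/r\le\delta$. By a greedy choice, a set of weight at least $2mU$ contains $m$ disjoint \emph{groups}, each of total processing time at least $U$.

\subsection{First Reserve Case}

\begin{lemma}\label{lem:first}
Suppose that the medium slivers which $\sigma^*$ places entirely within one of the two halves have weight at least $8U$. Then there is an $R$-skeleton for an absolute constant $R$.
\end{lemma}
\begin{proof}
By mirroring, we may assume that this is the right half. Let $B$ be the set of times at which a job of demand greater than $1-\eta$ runs, and let $A$ be the set of other jobs that meet $B$. Every job of $A$ that runs at a time $x$ also runs at the nearest point of $B$ to the left of $x$ or at the nearest one to its right. So $A$ has peak at most $2\eta$.

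Put the jobs of demand greater than $1-\eta$ into one container, which starts at $0$. Start the wide jobs of $A$ at $0$, and fold its narrow jobs into the left half. Move all other jobs along $\varphi_B$. The load is now at most $1+8\eta$ everywhere.

Let $[1-\ell,1)$ be the image of $[1/2,1)\setminus B$. On this interval the load is at most $1$. Indeed, a job of $A$ that runs at $\varphi_B(x)$, where $x\ge1/2$, has $p(j)>\varphi_B(x)\ge x$. By (O1), it runs at $x$ in $\sigma^*$.

The medium slivers of the right half now lie in $[1-\ell,1)$, so their total processing time is at most $2\ell$. They contain four groups. The shortest group $V$ satisfies $U\le p(V)\le\ell/2$, and its jobs occupy a set $B'$ of times with $|B'|\ge U/2$. Reschedule $V$ consecutively at the beginning or at the end of $[1-\ell,1)$. These two positions are disjoint, so we can choose one that covers at most half of $B'$. The load at the new position is at most $3/2$, and on the rest of $B'$ it is at most $1/2+\eta$.

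Thus there is a reserve of length at least $U/4$ for $a=1-\eta$. Apply Lemma~\ref{lem:reserve} with $\rho=1/(4r)$ to the range of small slivers of demand at most $1-\eta$.
\end{proof}

From now on, assume that Lemma~\ref{lem:first} does not apply. At most two slivers cross the time $1/2$, so the medium slivers have weight less than $18U$. Hence at most $18$ of them have $p(j)>U$. For $U\le Z\le\delta$, the range $Q_Z$ of medium jobs with $p(j)\le Z$ satisfies
\begin{equation}\label{eq:Q}
p(Q_Z)\le18Z .
\end{equation}

Call the long jobs and the medium slivers with $p(j)>U$ \emph{fixed}. Apply Lemma~\ref{lem:cells} to the fixed jobs in $\sigma^*$ with $\mu=\nu$, and also cut at all multiples of $\nu$. This gives at most $K$ cells, each of length at most $\nu$. A tall sliver is \emph{inner} if it lies within a cell. The others, at most $K$ in number, are \emph{straddlers}.

A fixed job that meets a cell is \emph{irregular} for that cell if it is narrow and does not cover the cell. Otherwise it is \emph{regular}. The irregular jobs of a cell have total demand at most $\nu$. By (O1), regular jobs are \emph{nested}: if one runs at a time $x$ in the cell, then it runs at all times of the cell inward of $x$.

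The inner slivers have weight at least $(r-18-K)U$. Hence there are a cell $C_0$ and a set $X$ of inner slivers of $C_0$ with
\[
\omega_U(X)\ge MU,\qquad M=(r-18-K)/(2K),
\]
such that either all demands in $X$ exceed $1/2+3\eta$ or none does. We can make $M$ as large as we like by the choice of $r$.

\subsection{Second Reserve Case}\label{sec:second}

Suppose that $\emax(X)\le1/2+3\eta$. Form $\lfloor M/2\rfloor$ groups in $X$. Let $V$ be the union of the $40$ shortest groups, and let $s=p(V)$. Then $40U\le s\le40/\lfloor M/2\rfloor\le\delta$.

Let $Y$ be the set of regular jobs of $C_0$ that meet a sliver of $V$. By nesting, they all run at the inner end of the innermost sliver of $V$. Hence $e(Y)<1/2$. Let $Y_L\subseteq Y$ consist of the jobs that start before $s$, and let $Y_R\subseteq Y$ consist of those that end after $1-s$.

\begin{lemma}\label{lem:second}
If $\min\{e(Y_L),e(Y_R)\}\le2/5$, then there is an $R$-skeleton for an absolute constant $R$.
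\end{lemma}
\begin{proof}
By mirroring, assume that $e(Y_R)\le2/5$. Let $B$ be the set of times at which a sliver of $V$ runs, so $|B|=s$. Remove $V$, $Y$, $Q_U$, the irregular jobs of $C_0$, and the set $A$ of short low jobs that meet $B$. No remaining job meets $B$, and we move the remaining jobs along $\varphi_B$. We reinsert the removed jobs as follows.

Let $V_1$ be the shortest group in $V$, so $U\le p(V_1)\le s/40$. Starting at time $0$, run $V\setminus V_1$ in one row and $V_1\cup Q_U$ in a second row. By~\eqref{eq:Q}, both rows end by time $s-p(V_1)$. Start the irregular jobs at $0$. Leave the jobs of $Y_R$ where they are in $\sigma^*$. If $j\in Y\setminus Y_R$ ends before $1/2$ in $\sigma^*$, let it end at $1$; it then lies in the right half. Otherwise, start it at $\varphi_B(\sigma^*(j))$. It then ends by time $1$, because $j\notin Y_R$.

On the right half, the load is at most $1+e(Y)<3/2$. On $[0,s]$, it is at most $1+6\eta+2/5+\nu$. On $[s-p(V_1),s]$, it is at most $2/5+\nu$.

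Now consider a time $\varphi_B(x)\in[s,1/2)$ with $x\notin B$. Since $x\le\varphi_B(x)$, every job of $Y\setminus Y_R$ that runs at this time runs at $x$ in $\sigma^*$. Since also $\varphi_B(x)\le x+s$, the same holds for a job of $Y_R$, except during its first $s$ time units. So the load is at most $1+\nu$ plus the demand of the jobs of $Y_R$ that are in their first $s$ time units.

It remains to place $A$. In $\sigma^*$, these jobs lie in an interval of length $\nu+2\delta\le2\nu$, so $\work(A)\le2\nu$. By Theorem~\ref{thm:steinberg}, they fit into an interval of length $10\nu$ with peak at most $1/2-\eta$. There are $400$ disjoint intervals of this length in $[\nu,1/2]$, and the first $s$ time units of a job meet at most two of them. So in one of them the load is at most $1+\nu+2e(Y_R)/400\le1+21\nu$. We place $A$ there.

The schedule is $(\eta/2)$-lopsided, and $[s-p(V_1),s]$ is a reserve for $a=1$. Apply Lemma~\ref{lem:reserve} with $L=L_0$ and $\rho=1/r$.
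\end{proof}

\section{General case}\label{sec:general}

Two situations remain. In each we define a scale $Z\in[U,\delta]$ and a threshold $\theta$.
\begin{itemize}
\item[(I)] All demands in $X$ exceed $1/2+3\eta$. Set $Z=U$ and $\theta=1/2+\eta$.
\item[(II)] We have $\emax(X)\le1/2+3\eta$, and $e(Y_L),e(Y_R)>2/5$. Set $Z=s$ and $\theta=1/2$. The set $W=Y_L\cap Y_R$ has $e(W)>3/10$, and its jobs cover $[Z,1-Z]$.
\end{itemize}
In both situations, $\omega_Z(X)/Z$ is as large as we like. In (II) this holds because each of the $\lfloor M/2\rfloor-40$ groups outside $V$ has processing time at least $Z/40$.

A tall sliver is \emph{upper} if its demand exceeds $\theta$, and \emph{lower} otherwise. All slivers of $X$ are upper, and in (II) there are no lower slivers. We construct a skeleton with $N=1/\delta$.

\paragraph{Step 1: Clearing.}
Discard the short low jobs, since they are not part of the skeleton. Set aside $Q=Q_Z$ as one container. In (II), also set aside the set $E$ of tall slivers that lie within $[0,Z]$ or within $[1-Z,1]$. In (I), let $E=\emptyset$. The \emph{hull} of a cell is the smallest interval that contains its remaining inner slivers. No straddler meets a hull.

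In (II), every remaining job that meets $[0,Z]$ ends after $Z$, and every one that meets $[1-Z,1]$ starts before $1-Z$. Since $W$ covers $[Z,1-Z]$,
\begin{equation}\label{eq:seven}
\text{in (II), the remaining jobs outside $W$ have peak at most $7/10$.}
\end{equation}
Let $z_L$ be the last completion time of a job of $E$ in $[0,Z]$, or $0$ if there is none. Let $z_R$ be the first start time of a job of $E$ in $[1-Z,1]$, or $1$ if there is none. A remaining job that meets $[0,z_L]$ runs just before $z_L$, in parallel with a tall sliver. Arguing symmetrically at $z_R$, we get:
\begin{equation}\label{eq:ends}
\text{in (II), the remaining jobs have load less than $1/2$ on $[0,z_L]\cup[z_R,1]$.}
\end{equation}
In particular, no hull meets these two intervals.

\paragraph{Step 2: Choosing blocks.}
Ignore the slivers of $X$ that lie within $[0,18Z]$ or within $[1-18Z,1]$. Scan the others from the inner to the outer end of $C_0$, and form \emph{blocks} as follows. A sliver with $p(j)\ge100Z$ is a block by itself, and the slivers collected since the previous block are then skipped. Other slivers are collected until their total processing time reaches $100Z$, at which point they form a block. So every block has processing time at least $100Z$, and less than $200Z$ if it has more than one job.

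Each block, together with the slivers skipped for it, contributes at most $200Z$ to $\omega_Z(X)$. The ignored slivers contribute at most $36Z$. So for large $r$ we obtain at least $6n_0$ blocks, where $n_0=3K+3$. Select the $n_0$ shortest blocks, and let $d$ be their total processing time. Let $B^*$ be the innermost of them. The others are one \emph{carrier}, one \emph{spare block} and $3K$ \emph{fillers}.

Let $S$ be the set of small lower inner slivers. If $S\ne\emptyset$, choose a cell $C_1$ in which the slivers of $S$ have total processing time at least $p(S)/K$. Mirror so that $C_1$ lies in the right half, and let $x_1$ be the left end of its hull. We say that we are in the \emph{central case} if $x_1<1/2+d$. In that case we select a set $\Phi$ of $5n_0$ further blocks. Their total processing time is at least $5d$. In (II), where $S=\emptyset$, mirror so that $C_0$ lies in the right half.

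The slivers of all selected blocks are called \emph{extracted}, except for those of $B^*$ when $B^*$ has more than one job.

\paragraph{Step 3: Gathering.}
Rearrange the inner slivers within each hull. In $C_0$, run the extracted slivers consecutively in an interval $I_0$ at the outer end of the hull. In every cell, run the other upper slivers consecutively in an \emph{upper slot}, and the lower slivers consecutively in a \emph{lower slot}.

Let $\Gamma$ be the set of regular jobs of $C_0$ that meet $I_0$. Let $\Lambda$ consist of $\Gamma$ and the irregular jobs of $C_0$ and, if it is defined, of $C_1$. Set $\Lambda$ aside. The fixed jobs and straddlers that are still in the schedule form the \emph{base}. No base job meets $I_0$. We have $e(\Lambda)\le e(\Gamma)+2\nu$, and every wide job of $\Lambda$ lies in $\Gamma$. In (II) we have $W\subseteq\Gamma$, because $I_0$ has length at least $100Z$.

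\begin{lemma}\label{lem:facts}
The following statements hold.
\begin{enumerate}
\item[(a)] We have $e(\Gamma)<1/2-3\eta$ in (I), and $e(\Gamma)<1/2$ in (II).
\item[(b)] Outside the central case, $\emax(B^*)+e(\Gamma)\le1$.
\item[(c)] Every $j\in X$ satisfies $e(j)+e(\Lambda)\le1+3\nu$.
\item[(d)] If $j$ is an inner sliver of a cell and $j\notin E$, then the base has load at most $1-e(j)+\nu$ on the hull of that cell. In (II), this load is at most $7/10-e(j)+\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j_0$ be the innermost extracted sliver in $\sigma^*$. The extracted slivers are disjoint in $\sigma^*$, so $I_0$ does not extend inward of the inner end of $j_0$. By nesting, all jobs of $\Gamma$ run in $\sigma^*$ at the inner end of $j_0$ and at all times of $C_0$ inward of it. This proves (a). It also proves (b), because outside the central case either $B^*=\{j_0\}$ or all of $B^*$ lies inward of $j_0$.

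The fixed jobs that cover a cell run in parallel with each of its inner slivers in $\sigma^*$. The other fixed jobs that meet the cell have total demand at most $\nu$. This gives (c) and, together with~\eqref{eq:seven}, (d).
\end{proof}

\paragraph{Step 4: Making the upper slivers simple.}
Partition the upper inner slivers and $E$ into \emph{bins}: the selected blocks, the set $E$, and for each upper slot the set of its slivers outside $B^*$. Large slivers and straddlers stay in their bins. We redistribute the other slivers, which we call \emph{movable}.

For a bin $i$ that contains movable slivers, let $q_i$ be their total processing time and $h_i$ their largest demand. Number these bins so that $h_1\ge h_2\ge\cdots$. Lay all movable slivers end to end on a line, starting at $0$, in order of nonincreasing demand. Give bin $i$ those that start in $[q_1+\dots+q_{i-1},\,q_1+\dots+q_i)$.

The processing time of each bin changes by less than $U\le Z$, since movable slivers are small. Its largest demand does not increase, since the movable slivers of demand greater than $h_i$ have total processing time at most $q_1+\dots+q_{i-1}$. Each bin is now $(r+2K)$-simple. We make it a container and keep its name. Every block still has processing time at least $99Z$, and its processing time has changed by at most one percent. The upper bounds on demands from Lemma~\ref{lem:facts} remain valid for the new containers.

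\paragraph{Step 5: Filling the upper slots.}
The container of an upper slot is shorter than the slot by at most $201Z$. Here $200Z$ accounts for the possible removal of $B^*$. Append three fillers to the container, and stretch the slot so that they fill it exactly. The base follows as in (O3). Then cut $I_0$ out of the time axis. The selected blocks other than $B^*$ that have not been used are \emph{free pieces}. Each will get a time interval of its own outside the base.

The following load bounds hold \emph{wherever $\Lambda$ is placed}. They follow from Lemma~\ref{lem:facts} and~\eqref{eq:seven}. We allow lower slots to be filled with arbitrary lower slivers.
\[
\begin{array}{l|l|l}
\text{location}&\text{bound in (I)}&\text{bound in (II)}\\\hline
\text{filler in an upper slot}&(1+3\nu)+(1/2-\eta+\nu)&(1+3\nu)+(1/5+\nu)\\
\text{lower slot}&(1+\eta+\nu)+(1/2-3\eta+2\nu)&\text{does not occur}\\
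\text{elsewhere in the base}&(1+\nu)+(1/2-3\eta+2\nu)&(7/10+\nu)+(1/2+2\nu)\\
\text{free block}&1+3\nu&1+3\nu
\end{array}
\]
All these bounds are at most $3/2-\eta/2$.

\paragraph{Step 6: Assembling the schedule.}
It remains to place $B^*$, $E$, $Q$ and $\Lambda$, and to make the lower slivers simple. We will declare one half to be \emph{heavy} and put the carrier at the end of the time horizon that lies in this half. The container $Q$ runs in parallel with the carrier and touches the same end. Every job of $\Lambda$ is placed so that it touches the opposite end. So the only jobs of $\Lambda$ that meet the heavy half are wide, and these lie in $\Gamma$.

By~\eqref{eq:Q}, $Q$ is shorter than the carrier, and a job of $\Lambda$ that meets $Q$ has $p(j)>1-18Z$. Such a job covers $[18Z,1-18Z]$ in $\sigma^*$, and every sliver of the original carrier meets this interval. Hence the carrier and these jobs have total demand at most $1$. So the load at $Q$ is at most $3/2$, and $Q$ lies in the heavy half.

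\paragraph{Case 1: Situation (I) with $S=\emptyset$.}
The lower slots contain only large slivers, so their contents are simple. Make $B^*$ a free piece, run all free pieces after the base, and declare the right half heavy. The total length is $1$: the upper slots and the free pieces are exactly filled by the slivers that used to fill the upper slots and $I_0$.

\paragraph{Case 2: Situation (I) with $S\ne\emptyset$.}
Choose slivers of $S$ in $C_1$ whose total processing time $v$ satisfies $\min\{U,p(S)/K\}\le v<2U$. Since $p(S)\le rU$ and $r\ge K$, we have $v\ge p(S)/r$. Take them out of the lower slot of $C_1$, which frees an interval $I_1$ of length $v$ at one end of the slot. Stretch $I_1$ to length $p(B^*)$ and run $B^*$ there.

Create a new free piece of length $v$ that consists of two parallel lower slots, and put the chosen slivers into the first of them. The load on this piece is at most $1+2\eta+e(\Lambda)\le3/2-\eta/2$. The piece makes up for the length of $I_1$, so the total length is $1$ as in Case 1.

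There are now at most $K+2$ lower slots, and their unused length is $v$. Leave the large slivers and the $r(K+2)$ longest slivers of $S$ in their slots. Distribute the rest of $S$ over the remaining space by Next Fit, in order of demand. That is, move on to the next slot whenever the next sliver does not fit. Each of these slivers has processing time at most $p(S)/(r(K+2))\le v/(K+2)$. So at most $v$ is wasted, and all of them fit. The content of each lower slot is now an $O(rK)$-simple container.

The base jobs that meet $I_1$ are regular jobs of $C_1$. By nesting, they run at $x_1$ in $\sigma^*$, where a tall sliver starts. So their total demand is less than $1/2$.

Suppose first that we are not in the central case. Run all free pieces after the base, and declare the right half heavy. Since $I_0$ has length at most $d$, the block $B^*$ starts at time $x_1-d\ge1/2$ or later. By Lemma~\ref{lem:facts}(b), the load there is at most $\emax(B^*)+e(\Gamma)+1/2\le3/2$.

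Now consider the central case. The blocks of $\Phi$ have total length $f\ge4d$. The other free pieces and $B^*$ together have length at most $1.01d+2U\le2d$. Let $t$ be the start time of $B^*$, measured from the start of the base.
\begin{itemize}
\item If $t+f\ge x_1$, run $\Phi$, then the base, then the other free pieces. Declare the right half heavy. The block $B^*$ lies in $[x_1,1]$.
\item Otherwise, run the other free pieces, then the base, then $\Phi$. Declare the left half heavy. The block $B^*$ ends by time $t+2d<x_1-2d<1-x_1$.
\end{itemize}
In both orders, $B^*$ lies in the heavy half, and every job of $\Lambda$ that meets it has $p(j)>x_1$. By (O1), such a job runs at $x_1$ in $\sigma^*$, as do the base jobs that meet $B^*$. All these jobs together therefore have demand less than $1/2$. Hence the load at $B^*$ is at most $3/2$.

\paragraph{Case 3: Situation (II).}
Let $P_1$ and $P_2$ be the parts of the base, with their slots, to the left and to the right of the removed interval $I_0$. No job joins them. Run the pieces in the order
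\[
\text{carrier},\quad E,\quad P_2,\quad P_1,\quad\text{the other free pieces}.
\]
The old intervals $[z_R,1]$ and $[0,z_L]$ are now adjacent and have total length at most $2Z$. Stretch their union to length $p(B^*)$ and run $B^*$ there. If the union has length zero, insert $B^*$ between $P_2$ and $P_1$.

The total length is at most $1$. Indeed, the bins now exactly fill the time given to them. Their slivers previously lay in the upper slots, in $I_0$ and in these two intervals. Add idle time at the end, and declare the left half heavy.

Since $I_0$ lay in the right half, the part of $P_1$ after $B^*$ has length at least $1/2-Z$. It is followed by the spare block, of length at least $99Z$. Hence $B^*$ and $E$ lie in the left half. The load at $E$ is at most $1+e(\Gamma)<3/2$. By~\eqref{eq:ends} and Lemma~\ref{lem:facts}(b), the load at $B^*$ is at most $\emax(B^*)+e(\Gamma)+1/2\le3/2$.

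\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Section~\ref{sec:scale}, we may assume that we are in situation (I) or (II). In each of the three cases above, the load is at most $3/2$ on the heavy half and at most $3/2-\eta/2$ on the other half. Mirror the schedule if the heavy half is the left one.

Make every high job that is not yet in a container a container by itself. These are straddlers, long high jobs and at most $18$ medium slivers. Altogether there are $O(K)=O(k)$ containers, each of them $O(rK)$-simple, and the long low jobs have total demand at most $k$. So the left side of~\eqref{eq:skeleton} is at most $c_0k$, where the absolute constant $c_0$ does not depend on $\gamma_0$ or $r$. The right side is $\gamma k/\gamma_0$. Hence~\eqref{eq:skeleton} holds if $\gamma_0\le\gamma/c_0$. Finally, $k$ and $r$ are bounded by absolute constants.
\end{proof}

\section{Rounding without loss}\label{sec:algo}

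\subsection{From a reserve to a skeleton}

\begin{proof}[Proof of Lemma~\ref{lem:reserve}]
We may assume that the reserve has length exactly $\lambda=\rho\,p(L)$. Let $m=\lceil2(1+\rho)/\rho\rceil$, and let $\eps>0$ be sufficiently small in terms of $\rho$, with $1/\eps$ an integer. Let $w_q$ be the $q$-th largest processing time in $L$, or $0$ if $|L|<q$. By Lemma~\ref{lem:harm}, there is a $q\ge r_0$, bounded in terms of $r_0$ and $\rho$, with
\[
q\delta_q\le\eps\qquad\text{and}\qquad qw_q\le\eps\,p(L).
\]
Set $N=q/\eps$. The set $G$ of low jobs with $p(j)>1/N$ has $e(G)\le q$. Discard the other low jobs. Make each of the $q$ longest jobs of $L$ a container by itself, and let $L'$ be the range of the remaining jobs of $L$.

Call the jobs of $G$ and the containers \emph{objects}. Their total demand is at most $3q$. Lemma~\ref{lem:cells} with $\mu=\nu$ gives $K'\le6q/\nu+2$ cells for them. Apply Lemma~\ref{lem:trim} to the narrow objects of demand at most $\nu$, and fold the resulting set into the left half.

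Define a function $g$ from the schedule before this change. On a cell in the left half, $g$ is the demand of the objects covering the cell. On a cell in the right half, $g(x)$ is the demand of the narrow objects covering the cell plus that of the wide objects running at $x$. Then $g$ is at most the old load of the objects, and it is nonincreasing on every cell. Objects of demand greater than $\nu$ have no endpoint inside a cell. So the new load of the objects is at most $g$ on the right half and at most $g+13\nu\le g+\eta/4$ on the left half.

The \emph{column} at time $x$ lists the demands of the jobs of $L'$ running at $x$, and also $a$ if $x$ lies in the reserve. It has at most three entries. View the entries of all columns as thin slices, of total length $p(L')+\lambda$. Sort them by demand, and cut them into $m$ parts of equal length, which is at most $\lambda/2$. Round each entry down to the least demand in its part. At most $(m+1)^3$ different columns remain.

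Within each cell, sort the columns by nondecreasing total demand. Since $g$ is nonincreasing on the cell, the sum of $g$ and the column still satisfies the bounds of an $(\eta/2)$-lopsided schedule. Equal columns can be taken to be adjacent. The entries then form $\beta\le3K'(m+1)^3$ rectangular \emph{boxes}, and the objects and boxes form an $(\eta/4)$-lopsided schedule.

For every $h\le a$, the rounding pushes entries from at most one part below $h$. So the boxes of demand at least $h$ have total length at least
\begin{equation}\label{eq:boxes}
p(\{j\in L':e(j)\ge h\})+\lambda/2 .
\end{equation}
Sort both the boxes and the jobs of $L'$ by nonincreasing demand, and fill the boxes by Next Fit. A closed box has unused length less than $w_q$. Since $\beta=O(qm^3)$, we have $\beta w_q\le\lambda/2$ for small $\eps$. By~\eqref{eq:boxes}, we therefore never close all boxes of demand at least $e(j)$ before job $j$ is placed. So all jobs of $L'$ fit.

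The content of each box is a range, and we make it a container. The left side of~\eqref{eq:skeleton} is at most $3q+\beta+1$, which is at most $\gamma q/\eps$ for small $\eps$.
\end{proof}

\subsection{From a skeleton to a schedule}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
To \emph{guess} means to try all of polynomially many possibilities. The algorithm outputs any complete schedule of peak at most $3/2$ that it finds. It first guesses $N$ and $\cC$, which determine $G$.

\emph{Start times.}
Among the $(\eta/4)$-lopsided schedules of $G\cup\cC$, fix one that minimizes the sum of the start times. It exists by compactness. Every job or container starts at $0$, at $1/2$, or at the end of another one, since otherwise it could start slightly earlier. A chain of consecutive jobs and containers has at most $N+|\cC|\le2R$ members. So all endpoints lie in a computable set $P$ of size $n^{O(R)}$, which we take to contain $0$, $1/2$ and $1$.

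\emph{Cells.}
Let $\mu=\eta/(40N)$, and let $a_q$ be the $q$-th largest demand in $G$, or $0$ if $|G|<q$. By Lemma~\ref{lem:harm}, there is a $q$, bounded in terms of $R$, with
\[
q\ge\max\{1/\mu,\;2e(G)/\mu+2+2|\cC|\}\qquad\text{and}\qquad qa_q\le\eta/100 .
\]
Call the containers and the $q$ jobs of $G$ with the largest demands \emph{big}. The other jobs of $G$ are \emph{flat}, and they have demand at most $a_q\le\mu$. Apply Lemma~\ref{lem:cells} to $G$ with this $\mu$, and also cut at the endpoints of everything big. This gives at most $3q$ cells with boundaries in $P$. We guess $q$, the cells, and the start times of everything big. Let $b(C)$ be the resulting load on a cell $C$.

\emph{Flat jobs.}
Let $u(C)=3/2$ for cells in the right half and $u(C)=3/2-\eta/8$ for cells in the left half. Consider the following linear program. It has a variable $x_{j,t}\ge0$ for every flat job $j$ and every $t\in P$ with $t+p(j)\le1$.
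\begin{align*}
\sum_t x_{j,t}&=1&&\text{for every flat job }j,\\
b(C)+\sum_{(j,t):\ [t,\,t+p(j))\text{ meets }C}e(j)\,x_{j,t}&\le u(C)&&\text{for every cell }C.
\end{align*}
To see that it is feasible, apply Lemma~\ref{lem:trim} to the narrow flat jobs of the fixed schedule. The resulting set $F'$ has work at most $4\mu$, so $e(F')\le4\mu N=\eta/10$. Start these jobs at $0$ and keep all other start times.

For a cell in the left half, the left side of the constraint is at most $3/2-\eta/4+\mu+\eta/10\le u(C)$. Now let $C$ be a cell in the right half. No job of $F'$ meets $C$, and every wide job that meets $C$ runs at the left end of $C$. So by Lemma~\ref{lem:trim}, the left side of the constraint is at most the load of the fixed schedule at that point. This is at most $3/2$.

Compute a basic feasible solution. At most $3q$ flat jobs have more than one positive variable. Start these jobs at $0$, and start the others as the solution prescribes. On the left half, this adds at most $3qa_q<\eta/8$ to the load.

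On the right half it adds nothing. Suppose that a job started at $0$ meets a cell with left end $y\ge1/2$. Then $p(j)>y$, so by (O1) the job meets this cell for \emph{every} start time. The constraint of the cell has therefore already counted its full demand. We have thus scheduled $G\cup\cC$ with peak at most $3/2$.

\emph{Remaining jobs.}
Replace each container by its jobs. Since these are sorted by demand, the load has total variation at most $2e(G)+2|\cC|$. Split $[0,1)$ into $K''\le8(e(G)+|\cC|)/\eta+1$ intervals, on each of which the load varies by at most $\eta/4$. By~\eqref{eq:skeleton},
\[
(K''+1)/N\le8\gamma/\eta\le\eta/4 .
\]
The jobs that remain are low and have $p(j)\le1/N$. Sort them by nonincreasing processing time, and go through the intervals from left to right. Let $h$ be the maximum load on the current interval before any insertion. If $h>1+\eta$, skip the interval. Otherwise, as long as a length of at least $1/N$ is left in it, build a \emph{stack}: start the next jobs at the current time until $h$ plus their total demand exceeds $1+\eta$. Then advance by the processing time of the first job of the stack. The load stays at most $(1+\eta)+(1/2-\eta)=3/2$.

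Suppose that a job is left over at the end. Then the load exceeds $1+3\eta/4$ everywhere, with two exceptions. The first is the last $1/N$ of each interval. The second is the part of each stack in which some of its jobs have already ended. The length of this part is at most the difference between the processing times of the first job of the stack and the first job after the stack. These differences sum to at most $1/N$. Hence the total work is at least $(1+3\eta/4)(1-\eta/4)>1$, a contradiction.
\end{proof}

\section{Conclusion}

We have shown that NPDM has a polynomial-time $3/2$-approximation. Unless $\mathrm P=\mathrm{NP}$, no smaller ratio can be achieved. Our algorithm relies on extensive enumeration, and it would be interesting to reach the same ratio with a practical running time. For classical strip packing, the gap between $3/2$ and $5/3+\eps$ remains open. Our repacking does not carry over directly, because it adds and removes demands without regard to vertical positions.

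\end{document}
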